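\documentclass[twocolumn,amssymb,amsmath,aps,prd,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\He}{H_{\rm END}}
\newcommand{\aE}{a_{\rm END}}
\newcommand{\Mp}{M_{\rm pl}}
\newcommand{\rg}{\rho_{\rm GW}}
\newcommand{\dN}{\Delta N_{\rm eff}}

\begin{document}

\title{A note on relic gravitons and the mass of gravitational dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformally coupled scalar particles created by the expansion of the universe are a minimal candidate for dark matter. Their viable masses have so far been worked out one reheating model at a time, and values between $10$ GeV and a few TeV have been proposed when a stiff era follows inflation. We prove that their number density is bounded by the energy density of the relic gravitons, $n_Y\leq 3.7\,(m_Y/\He)^{3/2}\rg^{3/4}$ for $m_Y\leq 10^{-4}\He$, where $\He$ is the Hubble rate at the end of inflation. This holds for every expansion history with a non-increasing Hubble rate and a non-negative mean equation of state after inflation. The limit on dark radiation then gives $m_Y\geq 9\,{\rm TeV}\,(\He/10^{-6}\Mp)^{3/5}$, whatever the mechanism and the temperature of reheating. For gravitational reheating with $\He=10^{-6}\Mp$ the bound rises to $10^5$ GeV for every potential $\varphi^{2n}$ with $n\geq3$, and to $4\times10^5$ GeV in Quintessential Inflation, which excludes the light mass windows found earlier.
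\end{abstract}

\maketitle

\section{Introduction}

All the evidence for dark matter is gravitational, so it is natural to ask whether gravity alone could also have produced it. An expanding universe creates particles out of the vacuum \cite{Parker,ZS}, and a stable field with no other interaction can reach the observed abundance in this way \cite{Chung,Ema,KolbLong}. The case of a scalar field $Y$ conformally coupled to the curvature is especially predictive, because its mass $m_Y$ is its only parameter.

The mass that gives the right abundance depends, however, on the unknown history between inflation and Big Bang Nucleosynthesis (BBN). Production during the ordinary radiation era requires $m_Y=5.7\times10^8$ GeV \cite{RediTesi}, and a matter-like stage requires larger values \cite{Ema,KolbLong,Jenks} (see \cite{CostaKim} for multi-stage reheating and other scalar production channels). Stiff stages lower the mass. De Haro and Pan \cite{HaroPan}, building on \cite{Haro1,Haro2}, related $m_Y$ to the reheating temperature and derived the viable masses for $\He=10^{-6}\Mp$. They found about $10^{11}$ GeV for a decaying quadratic inflaton, and values as low as $10$--$100$ GeV for gravitational reheating in Quintessential Inflation.

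A stiff stage also enhances the relic gravitons, whose energy is limited by observations \cite{Ford,Giovannini,BoyleBuonanno,Figueroa}. The work closest to ours is that of Hashiba and Yokoyama \cite{HY}, who imposed this limit in a model with kination. Using a formula for the abundance obtained for superheavy particles, they found a minimum dark matter mass of $5.8$ TeV for an inflationary Hubble rate of $10^{13}$ GeV.

Here we show that the reheating history can be eliminated from the problem. Any expansion that creates a given number of $Y$-particles must also create a minimum graviton energy. The resulting inequality, Eq.~(\ref{main}), contains no inflaton potential, decay rate or reheating temperature, and its proof uses neither the WKB nor the Born approximation. It gives the lower bound (\ref{floor}) on the dark matter mass, which to our knowledge is the first one valid for a general reheating history. For the models of \cite{HaroPan} we obtain the stronger bound (\ref{floorn}). In Quintessential Inflation it lies four orders of magnitude above the lower edge found in \cite{HaroPan}, and two above that of \cite{HY}.

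The plan is the following. Section~\ref{sec2} derives the formulas we need for the production of $Y$-particles and gravitons. Section~\ref{sec3} combines them for a general history and examines how close the result is to optimal. Section~\ref{sec4} treats gravitational reheating, and section~\ref{sec5} contains the conclusions.

We consider a spatially flat Friedmann universe with scale factor $a$ and Hubble rate $H$. Our notation is:
\begin{enumerate}
\item A prime is a derivative with respect to the conformal time $\eta$, and $\cH=aH$.
\item ``END'' labels the end of inflation, and $\tau=\eta-\eta_{\rm END}$.
\item ``f'' labels the time, after reheating, at which the temperature is $1$ MeV.
\item $n_Y$, $\rg$ and $s$ are the final densities of $Y$-particles, graviton energy and entropy. The comoving quantities $N_Y=a^3n_Y$, $E=a^4\rg$ and $S=a^3s$ are conserved after $t_{\rm f}$.
\end{enumerate}
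With $\Mp=2.435\times10^{18}$ GeV, the observational input is \cite{Planck}:
\begin{enumerate}
\item $\Omega_Yh^2=0.12$, that is,
\begin{equation}\label{obsDM}
m_Yn_Y/s=\epsilon\equiv4.37\times10^{-10}\ {\rm GeV}.
\end{equation}
\item $\dN\leq0.3$ for the graviton contribution to the effective number of neutrinos. Today $\rg=\frac78(\frac4{11})^{4/3}\dN\,\rho_\gamma$ and $s=\frac{2\pi^2}{45}\frac{43}{11}T_0^3$, so
\begin{equation}\label{obsGW}
\rg/s^{4/3}=0.0728\,\dN .
\end{equation}
\end{enumerate}

\section{Particle production formulas}\label{sec2}

We make two assumptions on the background.

{\bf (H1)} $H$ is continuous, piecewise $C^1$ and non-increasing. It is constant before some arbitrarily early time, and the fields start in the Bunch--Davies vacuum.

{\bf (H2)} There is a constant $b\geq1$ such that $\cH\tau\leq b$ for $t\geq t_{\rm END}$.

The monotonicity in (H1) is the null energy condition. Assumption (H2) says that inflation has really ended. Indeed, if $w$ is the total Equation of State (EoS) parameter, then $(1/\cH)'=(1+3w)/2$, so that
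\begin{equation}
\frac1{\cH}=\frac1{\cH_{\rm END}}+\frac{1+3\bar w}{2}\,\tau,
\end{equation}
where $\bar w$ is the mean of $w$ in conformal time since $t_{\rm END}$. One may therefore take $b=1$ if $\bar w\geq1/3$ and $b=2$ if $\bar w\geq0$. More generally, $b=2/(1+3w_0)$ works if $\bar w\geq w_0$ with $-1/3<w_0\leq1/3$. The term $1/\cH_{\rm END}$ leaves room for an initial transient with a lower $\bar w$. The instantaneous $w$ may oscillate, jump or exceed $1$, and entropy may be produced in any number of stages before $t_{\rm f}$.

To define particles without ambiguity, we let $H$ go smoothly to zero within a few Hubble times after $t_{\rm f}$, with $w\geq1/3$. This preserves (H1) and (H2), and it is only a counting device. It does not affect modes whose physical frequency is much larger than $H_{\rm f}$, which include all the $Y$-modes. The gravitons that it does affect carry a negligible fraction of the total energy, of order $(H_{\rm inf}/\Mp)^2$, where $H_{\rm inf}$ is the Hubble rate during inflation.

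As in \cite{HaroPan}, $Y$ is a free stable field produced by the homogeneous expansion alone. The gravitons obey the source-free linear equation of General Relativity.

\subsection{Dark matter particles}\label{secY}

The modes of the rescaled field $aY$ satisfy $\chi''+\omega^2\chi=0$, with $\omega=\sqrt{k^2+\mu^2}$ and $\mu=m_Ya$. Let $\Psi$ be the vector with components $\psi_\pm=\sqrt{\omega/2}\,(\chi\pm i\chi'/\omega)$. In terms of the Pauli matrices,
\begin{equation}\label{Psi}
\Psi'=\Big(-i\omega\sigma_3+\frac{\omega'}{2\omega}\sigma_1\Big)\Psi .
\end{equation}
Since $|\psi_+|^2-|\psi_-|^2=1$, we can write $|\psi_-|=\sinh r$. Then $r=0$ in the remote past, and its final value $r_\infty$ gives
\begin{equation}
N_Y=\frac1{2\pi^2}\int_0^\infty k^2\sinh^2r_\infty\,dk .
\end{equation}
We shall use the following fact twice. If $\Psi'=(-i\Omega\sigma_3+\gamma\sigma_j)\Psi$, with $\Omega$ and $\gamma$ real and $j=1$ or $2$, then $\big||\psi_-|'\big|\leq|\gamma||\psi_+|$, that is,
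\begin{equation}\label{speed}
|r'|\leq|\gamma| .
\end{equation}

Suppose now that, for some constant $A>0$,
\begin{equation}\label{hypA}
a^2H\leq A\quad\mbox{whenever}\quad a\geq a_1\equiv\sqrt{2A/m_Y}.
\end{equation}
We measure $k$ and $\mu$ in units of $\sqrt{m_YA}$. Then (\ref{hypA}) reads $H/m_Y\leq\mu^{-2}$ for $\mu\geq\sqrt2$. A subscript $1$ will denote values at $a=a_1$, so that $\omega_1=\sqrt{k^2+2}$.

Up to $a_1$ we only use that $\omega$ increases. Equations (\ref{Psi}) and (\ref{speed}) give the bound of Visser \cite{Visser},
\begin{equation}\label{r1}
r_1\leq R\equiv\tfrac12\ln(\omega_1/k).
\end{equation}
If $a_1$ is never reached, this already bounds $r_\infty$, and (\ref{rfinal}) below holds as well.

After $a_1$ we pass to the next adiabatic frame. This is an exact change of variables, in the spirit of \cite{Berry,Boonserm}. Define
\begin{equation}
q=\frac{\omega'}{\omega^2}=g\,\frac{H}{m_Y},\qquad g=\frac{\mu^3}{\omega^3},
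\end{equation}
so that $0\leq q\leq1/2$. Put $\Psi=e^{\phi\sigma_2}\tilde\Psi$ with $\tanh2\phi=q/2$. Equation (\ref{Psi}) becomes
\begin{equation}
\tilde\Psi'=\Big(-i\omega\sqrt{1-q^2/4}\;\sigma_3-\phi'\sigma_2\Big)\tilde\Psi .
\end{equation}
The transformation preserves $|\psi_+|^2-|\psi_-|^2$ and changes $r$ by at most $\phi$. Moreover, $\phi$ vanishes at the final time. Hence (\ref{speed}) gives
\begin{align}
r_\infty&\leq R+\phi_1+\int|d\phi|=R+2\phi_1+2\int(d\phi)_+\nonumber\\
&\leq R+\frac8{15}\Big[q_1+\int(dq)_+\Big].
\end{align}
Here the integrals run over $a\geq a_1$, the subscript $+$ denotes the positive part, and we used $d(2\phi)/dq\leq8/15$.

The function $g$ increases with time and $H$ does not. Therefore $dq\leq(H/m_Y)\,dg\leq\mu^{-2}dg$, however irregular the history may be. An integration by parts yields
\begin{align}
q_1+\int(dq)_+&\leq\frac{g_1}2+\int_{\mu=\sqrt2}^{\infty}\frac{dg}{\mu^2}
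=2\int_{\sqrt2}^\infty\frac{d\mu}{\omega^3}\nonumber\\
&=\frac{2}{\omega_1(\omega_1+\sqrt2)} ,
\end{align}
and thus
\begin{equation}\label{rfinal}
r_\infty\leq R+\delta,\qquad
\delta=\frac{16}{15\,\omega_1(\omega_1+\sqrt2)}\leq\frac4{15}.
\end{equation}

It remains to integrate over $k$. With $C=\cosh(4/15)$ and $\sinh\delta\leq\delta\cosh\delta$,
\begin{equation}
\sinh r_\infty\leq C\,\frac{(\omega_1-k)+\delta\,(\omega_1+k)}{2\sqrt{k\omega_1}} .
\end{equation}
We use $k\,dk=\omega_1d\omega_1$ and the variable $x=(\omega_1-k)/\sqrt2$, for which $\omega_1+k=\sqrt2/x$ and $\omega_1=(1+x^2)/(\sqrt2x)$. This gives
\begin{align}
&\int_0^\infty k^2\sinh^2r_\infty\,dk\nonumber\\
&\leq\frac{C^2}{2\sqrt2}\int_0^1(1-x^2)\Big[1+\frac{32/15}{(1+x^2)(1+x)^2}\Big]^2dx\nonumber\\
&\leq\frac{C^2}{2\sqrt2}\Big[\frac23+\frac{32}{15}\ln2+\frac14\Big(\frac{32}{15}\Big)^2\Big]<\frac54 .
\end{align}
In the cross term we used $\int_0^1\frac{(1-x)\,dx}{(1+x^2)(1+x)}=\frac12\ln2$. In the last term we dropped the factor $(1+x^2)^{-2}$ and used $\int_0^1\frac{(1-x)\,dx}{(1+x)^3}=\frac14$.

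Restoring the units, we have proved that under (H1), condition (\ref{hypA}) implies
\begin{equation}\label{NY}
N_Y<\frac{5}{8\pi^2}\,(m_YA)^{3/2}.
\end{equation}

\subsection{Gravitons}\label{secG}

Each of the two polarizations obeys $(a^2h')'+k^2a^2h=0$, normalized by $ah\to e^{-ik\eta}/\sqrt{2k}$ in the remote past. We define
\begin{equation}
u,\,v=\sqrt{k/2}\;e^{ik\eta}\,a\,(h\pm ih'/k),
\end{equation}
with the upper sign for $u$. These functions satisfy
\begin{equation}\label{uv}
u'=\cH v,\qquad v'=\cH u+2ikv .
\end{equation}
In the initial de Sitter stage, $u=1+i\cH/(2k)$ and $v=i\cH/(2k)$. The final value of $u$ is the Bogoliubov coefficient $\alpha(k)$, and
\begin{equation}\label{E}
E=\frac1{\pi^2}\int_0^\infty k^3\big(|\alpha(k)|^2-1\big)\,dk .
\end{equation}
For real $k$, different stages of the expansion can interfere destructively, so it is difficult to bound $|\alpha|$ from below. For imaginary $k$ there is no interference, and analyticity will carry the information back to the real axis.

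Let then $k=i\kappa$ with $\kappa>0$, so that $u$ and $v$ are real. The functions $y=u-1-\cH/(2\kappa)$ and $z=v-\cH/(2\kappa)$ vanish in the initial stage and obey
\begin{equation}
y'=\cH z+F,\qquad z'=\cH y-2\kappa z+F,
\end{equation}
where $F=(\cH^2-\cH')/(2\kappa)=-a^2\dot H/(2\kappa)\geq0$ by (H1). The sources and the off-diagonal coefficients are non-negative, so $y$ and $z$ stay non-negative. At all times, therefore,
\begin{equation}\label{uvlow}
u\geq1+\frac{\cH}{2\kappa},\qquad v\geq\frac{\cH}{2\kappa},
\end{equation}
and $u$ is non-decreasing.

Next, $u-v$ starts at $1$ and satisfies $(u-v)'=-\cH(u-v)+2\kappa v$, so it stays positive. The sum $\Sigma=u+v$ then obeys
\begin{equation}
\Sigma'=\cH\Sigma-2\kappa v\geq(\cH-\kappa)\Sigma .
\end{equation}
We integrate this from $t_{\rm END}$, where $\Sigma\geq\aE\He/\kappa$ by (\ref{uvlow}), and use $\alpha(i\kappa)\geq u\geq\Sigma/2$. The result is
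\begin{equation}\label{alphalow}
\alpha(i\kappa)\geq\frac{a(t)\He}{2\kappa}\,e^{-\kappa\tau(t)}
\quad\mbox{for every }t\geq t_{\rm END}.
\end{equation}

We now return to real momenta. The interval of conformal time between the initial de Sitter stage and the final static one is finite. Across it, the transfer matrix of (\ref{uv}) is entire in $k$. It is also bounded for ${\rm Im}\,k\geq0$, because there $(|u|+|v|)'\leq\cH(|u|+|v|)$. Hence $f(k)=\alpha(k)\,k/(k+i)$ is bounded and analytic in the upper half-plane, and $|f|$ is even on the real axis.

Such a function obeys the Poisson--Jensen inequality $\ln|f(i\kappa)|\leq\langle\ln|f|\rangle$ \cite{Garnett}, where
\begin{equation}
\langle G\rangle=\int_0^\infty G\,P\,dk,\qquad P(k)=\frac{2\kappa}{\pi(k^2+\kappa^2)},
\end{equation}
and $\langle1\rangle=1$. The elementary integral
\begin{equation}\label{logint}
\langle\ln(k^2+c^2)\rangle=2\ln(\kappa+c),\qquad c\geq0,
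\end{equation}
shows that the factor $k/(k+i)$ contributes equally to both sides. Thus
\begin{equation}\label{PJ}
\langle\ln|\alpha|^2\rangle\geq2\ln\alpha(i\kappa).
\end{equation}

The last step is the classical argument of Szeg\H{o} \cite{Garnett}. For $K>0$ we introduce the filter $W(k)=(1+k^2/K^2)^{-3}\leq1$. The convexity of the exponential, together with (\ref{logint}) and (\ref{PJ}), gives
\begin{align}
\int_0^\infty k^3W|\alpha|^2dk&\geq\exp\Big\langle\ln\frac{k^3W|\alpha|^2}{P}\Big\rangle\nonumber\\
&\geq\frac{2\pi\kappa^4\,\alpha(i\kappa)^2}{(1+\kappa/K)^6}.
\end{align}
Let $E_K\leq E$ be the energy (\ref{E}) with $W$ inserted in the integrand. Since $\int_0^\infty k^3W\,dk=K^4/4$, we conclude that for all $\kappa,K>0$,
\begin{equation}\label{Szego}
\pi^2E_K\geq\frac{2\pi\,[\kappa^2\alpha(i\kappa)]^2}{(1+\kappa/K)^6}-\frac{K^4}4 .
\end{equation}

\section{Dark matter mass for a general reheating history}\label{sec3}

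\subsection{Relation between dark matter and gravitons}\label{secmain}

Assume (H1), (H2) and $m_Y\leq10^{-4}\He$. The number $N_Y$ is finite, as one sees by applying (\ref{NY}) with $A=\max(a^2H)$, and we may suppose it positive. We now \emph{define} $A$ by
\begin{equation}\label{defA}
N_Y=\frac5{8\pi^2}(m_YA)^{3/2}.
\end{equation}
For this value (\ref{NY}) fails, so (\ref{hypA}) must fail too. There is consequently a time $t_*$ at which
\begin{equation}\label{tstar}
a_*\geq a_1=\sqrt{2A/m_Y},\qquad a_*^2H_*>A .
\end{equation}
We can take $t_*\geq t_{\rm END}$. Indeed, if $t_*<t_{\rm END}$, then $\aE\geq a_1$ and $\aE^2\He\geq2A\He/m_Y>A$, so $t_{\rm END}$ itself satisfies (\ref{tstar}).

We apply the graviton formulas at $t_*$, choosing
\begin{equation}
\kappa=\frac{A}{b\,a_*},\qquad K=\frac{60}{b}\sqrt{\frac{m_YA}{2}} .
\end{equation}
By (\ref{tstar}) and (H2), $\kappa\tau_*\leq\cH_*\tau_*/b\leq1$. Then (\ref{alphalow}) gives
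\begin{equation}
\kappa^2\alpha(i\kappa)\geq Q\equiv\frac{A\He}{2e\,b},
\end{equation}
in which the unknown time $t_*$ no longer appears. The condition $a_*\geq a_1$ gives $\kappa/K\leq1/60$, and the restriction on the mass gives $K^2/Q=3600\,e\,m_Y/(b\He)<1$. Inserting these in (\ref{Szego}),
\begin{equation}
E_K\geq\frac{Q^2}{\pi^2}\Big[2\pi\Big(\frac{60}{61}\Big)^6-\frac14\Big]\geq\frac{A^2\He^2}{54\,b^2}.
\end{equation}
Finally we eliminate $A$ with (\ref{defA}) and note that $\frac5{8\pi^2}54^{3/4}<1.3$. This proves our main result:

\emph{For every expansion history satisfying (H1) and (H2), and every mass $m_Y\leq10^{-4}\He$,}
\begin{equation}\label{main}
\boxed{\,n_Y\leq1.3\left(\frac{b\,m_Y}{\He}\right)^{3/2}\rg^{3/4}\,.}
\end{equation}

The proof uses only the filtered energy $E_K$, with $K\cong106\,N_Y^{1/3}/b$. The relevant graviton wavelengths are therefore set by the mean separation of the dark matter particles, or are longer. For $m_Y=10^5$ GeV and $b=1$, the scale $K$ corresponds to about $10^8$ Hz today. The result does not rely on the ultraviolet end of the graviton spectrum, which is sensitive to the way inflation ends.

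\subsection{Lower bound on the mass}

Dividing (\ref{main}) by $s$ and using (\ref{obsDM}) and (\ref{obsGW}), we obtain
\begin{equation}
\epsilon\leq1.3\,b^{3/2}\,\frac{m_Y^{5/2}}{\He^{3/2}}\,(0.0728\,\dN)^{3/4}.
\end{equation}
If the $Y$-particles are the dark matter, it follows that
\begin{equation}\label{floor}
m_Y\geq\frac{13.8\ {\rm TeV}}{b^{3/5}}
\Big(\frac{\He}{10^{-6}\Mp}\Big)^{3/5}\Big(\frac{0.3}{\dN}\Big)^{3/10}.
\end{equation}
With $\dN$ replaced by its limit $0.3$, the right-hand side is below $10^{-4}\He$ as soon as $\He\geq100$ GeV. The masses not covered by (\ref{main}) then satisfy the bound automatically.

For $\bar w\geq0$ and $\He=10^{-6}\Mp$ we find $m_Y\geq9$ TeV. No choice of potential, decay law or reheating temperature within this class allows a lighter particle. Conversely, a mass of $100$ GeV would require $\He\leq1.4\times10^9$ GeV.

\subsection{Distance from the optimal bound}\label{secopt}

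We now estimate how much (\ref{main}) could be improved. This subsection relies on known asymptotic formulas, and none of our bounds depends on it.

Let a de Sitter stage pass smoothly into a stage with $w=1/3$. At $H_s=m_Y/100$, when the production of $Y$-particles is over, let the EoS stiffen to $w=1$, and keep it so until the Standard Model radiation dominates. This history has $b=1$.

For $m_Y\ll\He$, the exact solution of \cite{RediTesi} gives
\begin{equation}
N_Y\cong1.5\times10^{-3}\,(m_Y/\He)^{3/2}\,\cH_{\rm END}^3 .
\end{equation}
The graviton occupation number is $\cH_{\rm END}^4/(4k^4)$ for $a_sH_s\ll k\ll\cH_{\rm END}$ \cite{Allen}. The energy per logarithmic interval is cut off above this band, and it is proportional to $k$ for the modes that reenter during the stiff stage \cite{Giovannini}. Hence $E\cong\Lambda\,\cH_{\rm END}^4/(4\pi^2)$ with $\Lambda=\frac12\ln(\He/H_s)$, and
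\begin{equation}
n_Y\cong\frac{0.024}{\Lambda^{3/4}}\left(\frac{m_Y}{\He}\right)^{3/2}\rg^{3/4}.
\end{equation}
As $\Lambda$ is only a logarithm, the exponent $3/2$ in (\ref{main}) cannot be increased.

The length of the stiff stage can be chosen so that $\dN=0.3$. For $\He=10^{-6}\Mp$, the observed abundance is then reached with $m_Y\cong1.4\times10^5$ GeV. In this case $\Lambda\cong11$, and the stiff stage ends at a temperature of some tens of GeV. So (\ref{floor}) lies within a factor of about ten of the lowest mass that the gravitons allow for $b=1$. A particular model may contain further dark radiation \cite{Eroncel}, which can only raise its lowest mass.

Shortening the stiff stage gives all the masses up to $5.7\times10^8$ GeV. Replacing it by a matter-like stage gives the heavier ones, including the window near $10^{11}$ GeV found in \cite{HaroPan} for inflaton decay, which our bound leaves untouched.

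\section{Dark matter mass in gravitational reheating}\label{sec4}

\subsection{Potentials $\varphi^{2n}$ with $n\geq3$}

We now adopt the background of \cite{HaroPan}, in which the inflaton is described by its mean EoS, $(n-1)/(n+1)$. For $t_{\rm END}\leq t\leq t_{\rm f}$,
\begin{equation}\label{bg}
H^2=\He^2\Big(\frac{\aE}{a}\Big)^{2\nu}+\frac{\rho_{\rm p}}{3\Mp^2},\qquad\nu=\frac{3n}{n+1}>2 .
\end{equation}
If this law sets in some time after the acceleration stops, ``END'' refers here to that moment. If the inflaton fragments \cite{Lozanov}, Eq.~(\ref{bg}) does not hold and one must use (\ref{floor}) instead.

The density $\rho_{\rm p}\geq0$ collects everything that has been produced, in particular the heavy $X$-particles and the radiation into which they decay. We only need that its pressure does not exceed $\rho_{\rm p}/3$. The mass and decay rate of $X$ are thus arbitrary, and $X$ may dominate before it decays.

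The quantity $a^4\rho_{\rm p}$ is then non-decreasing. At $t_{\rm f}$ the plasma has $10.75$ degrees of freedom and contributes $0.447\,S^{4/3}$ to it, while the gravitons add at most $0.022\,S^{4/3}$. Therefore $a^4\rho_{\rm p}\leq S^{4/3}/2$ at all earlier times.

Let $Y$ be the dark matter, with $m_Y\leq\min(10^7\,{\rm GeV},\He)$, and define $A$ by (\ref{defA}). From $m_YN_Y=\epsilon S$,
\begin{equation}
\frac{a^4\rho_{\rm p}}{3\Mp^2A^2}\leq\Big(\frac5{8\pi^2\epsilon}\Big)^{4/3}\frac{m_Y^{10/3}}{6\Mp^2}<10^{-3}.
\end{equation}
As in section~\ref{secmain}, there is a time $t_*\geq t_{\rm END}$ satisfying (\ref{tstar}). Since $a^2H$ does not grow after $t_{\rm f}$, Eq.~(\ref{bg}) and $\nu>2$ give\footnote{We take the switch-off to lower $H(a)$ below the continuation of (\ref{bg}), so that this step also covers $t_*>t_{\rm f}$.}
\begin{equation}
0.999\,A^2\leq\He^2\,\aE^{2\nu}\,(2A/m_Y)^{2-\nu}.
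\end{equation}
Solving for $A$ and using $3/\nu=1+1/n$,
\begin{equation}\label{Nn}
N_Y\leq0.0634\times2^{\frac1n-\frac12}\Big(\frac{m_Y}{\He}\Big)^{2-\frac1n}\cH_{\rm END}^3 .
\end{equation}

To bound $\cH_{\rm END}$ we use the limit $\kappa\to\infty$ of (\ref{PJ}). Put $L=\ln|\alpha|^2\geq0$ and $J=\int\cH^2d\eta=\int H\,da$. Equations (\ref{uv}) and (\ref{uvlow}) give $\alpha(i\kappa)\geq1+J/(2\kappa)$. Since $P\leq2/(\pi\kappa)$,
\begin{equation}\label{trace}
\int_0^\infty L\,dk\geq\lim_{\kappa\to\infty}\pi\kappa\ln\Big(1+\frac J{2\kappa}\Big)=\frac{\pi J}2 .
\end{equation}
This is one side of the first trace identity of Zakharov and Faddeev \cite{ZF}. These identities were recently applied to gravitons in bouncing universes in \cite{Ageeva}.

Fix $k_c>0$. The maximum of $k_c^3L-k^3(e^L-1)$ over $L\geq0$ is $3k_c^3\ln(k_c/k)-k_c^3+k^3$ for $k<k_c$, and zero otherwise. Integrating over $k$ gives $k_c^3\,\pi J/2-\pi^2E\leq9k_c^4/4$. With $k_c=\pi J/6$ we obtain
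\begin{equation}\label{EJ}
E\geq\frac{\pi^2J^4}{1728}.
\end{equation}

Before $t_{\rm END}$ we have $H\geq\He$, and afterwards $H\geq\He(\aE/a)^\nu$. Hence
\begin{equation}\label{J}
J\geq\frac{3n}{2n-1}\,\cH_{\rm END}\Big[1-\frac1\nu\Big(\frac{\aE}{a_{\rm f}}\Big)^{\nu-1}\Big].
\end{equation}
For $\He\geq100$ GeV the bracket differs from $1$ by less than $10^{-8}$. Combining (\ref{Nn}), (\ref{EJ}) and (\ref{J}), we arrive at
\begin{equation}\label{mainn}
n_Y\leq D_n\Big(\frac{m_Y}{\He}\Big)^{2-\frac1n}\rg^{3/4},
\end{equation}
where
\begin{equation}
D_n=3.06\times2^{\frac1n-\frac12}\Big(\frac{2n-1}{3n}\Big)^3<0.65 .
\end{equation}
Unless it exceeds $\min(10^7\,{\rm GeV},\He)$, the dark matter mass therefore satisfies
\begin{equation}\label{floorn}
m_Y\geq\He\left[\frac{\epsilon}{D_n\,(0.0728\,\dN)^{3/4}\,\He}\right]^{\frac n{3n-1}}.
\end{equation}

\begin{table}[b]
\caption{Lower edge of the dark matter mass, in GeV, for $\He=10^{-6}\Mp$. The second column is the value $1.7\times10^{-10-36(n-2)/(5n)}\Mp$ of Ref.~\cite{HaroPan}. The third is Eq.~(\ref{floorn}) with $\dN=0.3$, rounded down.}
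\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$n$ & Ref.~\cite{HaroPan} & Eq.~(\ref{floorn})\\
\hline
$3$ & $1.6\times10^6$ & $6.6\times10^4$\\
$4$ & $1.0\times10^5$ & $1.0\times10^5$\\
$6$ & $6.6\times10^3$ & $1.7\times10^5$\\
$10$ & $7.2\times10^2$ & $2.4\times10^5$\\
$\infty$ & $26$ & $4.1\times10^5$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares this with \cite{HaroPan} for $\He=10^{-6}\Mp$. For every $n\geq5$, the inequalities $D_n<0.65$ and $n/(3n-1)\leq5/14$ give $m_Y>1.3\times10^5$ GeV.

For $n=3$, BBN is more restrictive than the gravitons. The inflaton must be subdominant at $t_{\rm f}$, which means $\He(\aE/a_{\rm f})^\nu\leq4.46\times10^{-25}$ GeV. Inserting this and $s_{\rm f}=4.71\times10^{-9}\,{\rm GeV}^3$ in (\ref{Nn}) gives $m_Y\geq1.0\times10^6$ GeV. Altogether, for this value of $\He$,
\begin{equation}
m_Y>10^5\ {\rm GeV}\qquad\mbox{for every }n\geq3 .
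\end{equation}
For $n=3$ and $n=4$ this confirms the order of magnitude found in \cite{HaroPan}. For larger $n$ the bound rises with $n$, whereas the earlier estimate falls.

\subsection{Quintessential Inflation}

In Quintessential Inflation \cite{PV} the stage after inflation has $w=1$, which corresponds to $n=\infty$. Then $D_\infty\cong0.641$, and (\ref{floorn}) becomes
\begin{equation}\label{QI}
m_Y\geq4.1\times10^5\,{\rm GeV}\Big(\frac{\He}{10^{-6}\Mp}\Big)^{\frac23}\Big(\frac{0.3}{\dN}\Big)^{\frac14}.
\end{equation}
For $\He=10^{-6}\Mp$ this is $m_Y>1.6\times10^{-13}\Mp$. Reference \cite{HaroPan} found $1.48\times10^{-17}\leq m_Y/\Mp\ll10^{-13}$ at the maximum reheating temperature, and $m_Y\sim(10^{-17}\mbox{--}10^{-16})\Mp$ for earlier decay. Both windows lie entirely below (\ref{QI}).

With the values used in \cite{HY}, namely $\dN<0.72$ and a Hubble rate of $10^{13}$ GeV that we identify with $\He$, Eq.~(\ref{QI}) gives $m_Y\geq8\times10^5$ GeV in place of $5.8$ TeV.

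The difference has two sources. First, the graviton limit was not imposed in \cite{HaroPan}. Second, Refs.~\cite{HaroPan} and \cite{HY} use $N_Y\propto m_Y^{3/2}$ and $N_Y\propto m_Y$, respectively. By (\ref{Nn}), the number of light particles produced in kination falls at least as fast as $m_Y^2$, so both laws overestimate it.

The scenario itself survives with heavier dark matter. A slowly decaying $X$-particle with mass of order $\He$ can reheat the universe while respecting the graviton limit \cite{HY}. On such a background the $Y$-particles are too scarce below (\ref{QI}) and far too abundant at $m_Y=m_X$, so the observed density is reached at an intermediate mass.

\section{Conclusions}\label{sec5}

We have shown that the gravitational production of conformally coupled dark matter is tied to that of gravitons. To create many light particles, the universe must have a large value of $a^2H$ at some time after inflation. Analyticity then forces a large graviton energy, whatever happens before or after that time. Eliminating $a^2H$ gives the inequality (\ref{main}).

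The lower edge of the viable mass range can thus be bounded without knowing the reheating temperature. For any history with a non-increasing Hubble rate and a non-negative mean EoS after inflation, $m_Y\geq9\,{\rm TeV}\,(\He/10^{-6}\Mp)^{3/5}$. In gravitational reheating with $\He=10^{-6}\Mp$, the mass exceeds $10^5$ GeV for every $n\geq3$, and $4\times10^5$ GeV in Quintessential Inflation.

The numerical constants are not optimal. The example of section~\ref{secopt} indicates that the general mass bound has the right exponent and could be raised by at most about one order of magnitude. Our results concern production by the homogeneous expansion. They do not apply if the dark matter comes mainly from another channel, such as graviton exchange in a very hot plasma \cite{Garny} or metric inhomogeneities, for which a different link with gravitational waves has been found \cite{RediTesi2}.

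\end{document}
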